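\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{A chord proof of the simplex phase transition\\
for Gaussian partition functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Friedland, Gu\'edon and Souli proved that, among centered Gaussian vectors
with unit variances, the regular simplex maximizes the $L_q$-mean of
$\sum_i e^{\beta X_i}$ for $q<1$ and minimizes it for $q>1$. Their proof uses
a reverse Brascamp--Lieb inequality and a variational choice of exponential
tilts. We give a short proof that needs neither. The main step is to draw a
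line between a concave and a convex function of one variable and apply the
AM--GM inequality. The argument also shows that the simplex is the only
extremizer whenever $q\ne1$ and $\beta\ne0$.
\end{abstract}

\section{Introduction}

Let $N\ge2$ and let $C$ be an $N\times N$ correlation matrix, that is, a
positive semidefinite matrix with unit diagonal. Let $\Delta$ be the
correlation matrix of the regular simplex, whose off-diagonal entries are all
$-1/(N-1)$. Throughout, $X\sim\mathcal N(0,C)$ and $S\sim\mathcal N(0,\Delta)$.
Put
\[
Z_\beta(x)=\sum_{i=1}^N e^{\beta x_i}.
\]
For a positive random variable $T$, write $\|T\|_q=(\E T^q)^{1/q}$ if $q\neq0$,
and $\|T\|_0=\exp\E\log T$.

\begin{theorem}\label{thm:main}
For every correlation matrix $C$ and every $\beta\in\R$, we have
$\|Z_\beta(X)\|_1=Ne^{\beta^2/2}$ and
\[
\|Z_\beta(X)\|_q\le\|Z_\beta(S)\|_q\quad(q<1),\qquad
\|Z_\beta(X)\|_q\ge\|Z_\beta(S)\|_q\quad(q>1).
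\]
In particular, $\E\log Z_\beta(X)\le\E\log Z_\beta(S)$. If $\beta\ne0$ and
$C\ne\Delta$, all these inequalities are strict.
\end{theorem}

Apart from its last sentence, this is the main theorem of Friedland, Gu\'edon
and Souli \cite[Theorem~1.1]{FGS}. They obtain strictness for $q>1$.

\paragraph{Previous proofs.}
The difficult range is $q<1$. Taking $q=0$ and $\beta\to\infty$ gives
$\E\max_iX_i\le\E\max_iS_i$, the simplex mean width conjecture, which was
settled by Mulgund \cite{M1}. The proof in \cite{FGS} simplifies and extends
his method. Both arguments have two main components.

The first is the inequality $\E\prod_i f_i(X_i)\ge\prod_i\E f_i(X_i)$ for
log-concave $f_i$ with Gaussian barycenter zero. In \cite{FGS} it is quoted
from the reverse Brascamp--Lieb theory of Nakamura--Tsuji \cite{NT} and
Milman--Nakamura--Tsuji \cite{MNT}. Mulgund also proves it directly, using
repeated self-convolution, the central limit theorem and a symmetric Gaussian
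correlation inequality.

The second is a variational problem in $\R^N$. Its solution gives exponential
tilts that center all the factors and are compatible with a Gaussian change of
measure. In \cite{FGS} it is handled by inf-convolution and Legendre duality.

For Gaussian maxima, the equality cases are in \cite{M1,SYXI}. Stronger
comparisons were later obtained by Mulgund \cite{M2} and by Jin, Li, Tan and
Wang \cite{JLTW}, through a detailed analysis of an extremal configuration.
Those theorems concern maxima rather than $Z_\beta$ at finite $\beta$.

\paragraph{What is new.}
\begin{enumerate}
\item We replace the first component by an elementary inequality for two
functions on the line (Lemma~\ref{lem:chord}) and an induction on the number
of factors (Proposition~\ref{prop:product}).
\item The resulting product inequality allows an arbitrary extra exponential
factor. This makes the second component unnecessary: one explicit translation
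suffices (Proposition~\ref{prop:simplex}).
\item A single integral formula then covers all $q<2$, on both sides of the
transition at $q=1$. The convexity computation of \cite{FGS} is needed only in
its easier case, $q\ge2$.
\item Strictness for $q<1$ follows from the same argument.
\end{enumerate}
Singular covariances need no separate treatment. The quantitative convexity
and stability estimates \cite[Theorems~1.2 and~1.3]{FGS} are separate results,
which we neither use nor reprove.

\paragraph{Borrowed ideas.}
Conditioning on one coordinate at a time is the classical route to the
Khatri--\v Sid\'ak inequality \cite{K,Si}; see \cite{SW} for a nonsymmetric
relative. Adding a common Gaussian variable to all coordinates appears in
\cite{KLZ,GS,M1}, and the use of exponential tilts in this problem is due to
\cite{M1}. The passage through Laplace transforms and the computation for
$q\ge2$ come from \cite{FGS}.

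\paragraph{Conventions and tools.}
The letter $\xi$ denotes a standard normal variable. A \emph{log-concave}
function always means $e^u$ with $u$ concave and finite everywhere. Such a
function is continuous and is bounded by the exponential of an affine
function. Also, $|\log Z_\beta(x)|\le\log N+|\beta||x|$. Hence all the Gaussian
expectations below are finite. We use two textbook facts.

\emph{Pr\'ekopa's theorem} \cite{P}. If $H$ is log-concave on $\R\times\R^k$
and $f(x)=\int H(x,y)\,dy$ is finite for all $x$, then $f$ is log-concave.

\emph{Gaussian interpolation} \cite[\S1.3]{T}. Take $X,S$ independent and set
$X_t=\sqrt{1-t}\,S+\sqrt t\,X$. If $h$ is smooth, and $h$ and its derivatives
grow at most exponentially, then
\begin{equation}\label{eq:interp}
\frac{d}{dt}\E h(X_t)
=\frac12\sum_{i,j}(C-\Delta)_{ij}\,\E\,\partial_i\partial_jh(X_t).
\end{equation}
For $0<t<1$ this is the chain rule followed by Gaussian integration by parts.
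It extends to $t=0,1$ by continuity.

\section{Three inequalities for log-concave functions}

\begin{lemma}\label{lem:chord}
For any log-concave functions $f,g$ on $\R$, there is $t\in\R$ such that
\[
\E[f(\xi)g(\xi)]\ \ge\ \E[f(\xi)e^{t\xi}]\;\E[g(\xi)e^{-t\xi}].
\]
\end{lemma}

\begin{proof}
Scale $f$ so that the left side is $1$. The function $u=\log g$ is concave and
$v=-\log f$ is convex. We claim that there is an affine function
$\ell(x)=tx+c$ such that $\ell(x)$ lies between $u(x)$ and $v(x)$ for every
$x$.

If $u=v$ at two points $a<b$, let $\ell$ be the line extending their common
chord. Then $v\le\ell\le u$ on $[a,b]$, and $u\le\ell\le v$ elsewhere.

Otherwise, since $\E e^{(u-v)(\xi)}=1$, the function $u-v$ has exactly one
zero $a$ and changes sign there. After a reflection, we may assume that $u>v$
to the right of $a$. The difference quotients
\[
U(x)=\frac{u(x)-u(a)}{x-a},\qquad V(x)=\frac{v(x)-v(a)}{x-a}
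\]
then satisfy $V<U$ on $\R\setminus\{a\}$. Since $V$ is nondecreasing and $U$
is nonincreasing, $\sup V\le\inf U$. Let $\ell$ be a line through $(a,u(a))$
with slope between these two numbers. This proves the claim.

Now put $\tilde f=fe^{\ell}=e^{\ell-v}$ and $\tilde g=ge^{-\ell}=e^{u-\ell}$.
By the claim,
\begin{equation}\label{eq:pointwise}
(\tilde f-1)(\tilde g-1)\ge0,\qquad\text{that is,}\qquad
\tilde f+\tilde g\le1+fg.
\end{equation}
Hence $\E\tilde f(\xi)+\E\tilde g(\xi)\le2$, and the AM--GM inequality gives
$\E\tilde f(\xi)\,\E\tilde g(\xi)\le1$. The constant $c$ cancels in this
product.
\end{proof}

The lemma lets us replace log-concave factors by exponentials, one at a time.

\begin{proposition}\label{prop:product}
Let $W$ be a standard Gaussian vector in $\R^d$, and let
$\theta_1,\dots,\theta_n\in\R^d$ be unit vectors. Let $g_1,\dots,g_n$ be
log-concave functions on $\R$ with $\E[g_i(\xi)e^{t\xi}]\ge1$ for all $i$ and
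all $t\in\R$. Then
\[
\E\Big[e^{\ip yW}\prod_{i=1}^ng_i(\ip{\theta_i}W)\Big]\ge1
\qquad\text{for every }y\in\R^d.
\]
\end{proposition}

\begin{proof}
We use induction on $n$. For $n=0$ the left side is $e^{|y|^2/2}\ge1$. For
$n\ge1$, write $W=\xi\theta_n+W'$, where $W'$ is standard Gaussian in
$\theta_n^\perp$ and independent of $\xi$. By Pr\'ekopa's theorem,
\begin{equation}\label{eq:marginal}
f(x)=\E\Big[e^{\ip y{x\theta_n+W'}}
\prod_{i<n}g_i(\ip{\theta_i}{x\theta_n+W'})\Big]
\end{equation}
is log-concave. The quantity to be bounded is $\E[f(\xi)g_n(\xi)]$. By
Lemma~\ref{lem:chord} and the assumption on $g_n$, there is $t$ such that
\[
\E[f(\xi)g_n(\xi)]\ \ge\ \E[f(\xi)e^{t\xi}]
=\E\Big[e^{\ip{y+t\theta_n}W}\prod_{i<n}g_i(\ip{\theta_i}W)\Big].
\]
The right side is at least $1$ by the induction hypothesis.
\end{proof}

From now on, take $\xi$ independent of $X$ and $S$, and set
\[
Y_i=\sqrt{\frac{N-1}N}\,X_i+\frac{\xi}{\sqrt N}\qquad(1\le i\le N).
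\]
The covariance matrix of $Y$ is $I+\frac{N-1}N(C-\Delta)$. Thus the $Y_i$ are
standard normal, and they are independent exactly when $C=\Delta$.

\begin{proposition}\label{prop:simplex}
For every log-concave function $w$ on $\R$,
\[
\E\prod_{i=1}^Nw(Y_i)\ \ge\ (\E w(\xi))^N.
\]
\end{proposition}

\begin{proof}
Scale $w$ so that $\E w(\xi)=1$, and put
\[
m=\E[\xi w(\xi)],\qquad g(x)=w(x+m)\,e^{-mx-m^2/2}.
\]
The function $g$ is log-concave. We use the change of variables
$\E h(\xi)=\E[h(\xi+s)e^{-s\xi-s^2/2}]$ twice. With $s=m$, it gives
\[
\E[g(\xi)e^{t\xi}]=\E[w(\xi)e^{t(\xi-m)}]
\ge\E\big[w(\xi)\big(1+t(\xi-m)\big)\big]=1\qquad(t\in\R).
\]
With $s=m\sqrt N$, which shifts every $Y_i$ by $m$, it gives
\[
\E\prod_iw(Y_i)
=\E\Big[e^{-m\sqrt N\xi-Nm^2/2}\prod_iw(Y_i+m)\Big]
=\E\Big[e^{m\sum_iY_i-m\sqrt N\xi}\prod_ig(Y_i)\Big].
\]
Write $(X,\xi)$ as a linear image of a standard Gaussian vector $W$. Then
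$Y_i=\ip{\theta_i}W$ with $|\theta_i|=1$, and the last exponent is linear in
$W$. By Proposition~\ref{prop:product}, the last expectation is at least $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

The case $\beta=0$ is trivial, and the case $q=1$ is the identity
$\E e^{\beta\xi}=e^{\beta^2/2}$. Assume $\beta\ne0$ and $q\ne1$. For $z>0$,
set
\[
\phi(z)=\frac{z^q}{q(q-1)}\quad\text{if }q\ne0,\qquad
\phi(z)=-\log z\quad\text{if }q=0.
\]
Then $\phi''(z)=z^{q-2}$. In each of the ranges $q<0$, $q=0$, $0<q<1$ and
$q>1$, the required inequality is equivalent to
\begin{equation}\label{eq:goal}
\delta:=\E\phi(Z_\beta(X))-\E\phi(Z_\beta(S))\ge0.
\end{equation}

\subsection*{The case $q<2$}

Let $b=\beta\sqrt{N/(N-1)}$ and $M=e^{\beta\xi/\sqrt{N-1}}$, and put
\[
T=MZ_\beta(X)=\sum_ie^{bY_i},\qquad T_0=MZ_\beta(S).
\]
Note that $\E T=\E T_0$. Apply Proposition~\ref{prop:simplex} to
$w(x)=\exp(-\lambda e^{bx})$. The right side of that proposition is the value
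of its left side at $C=\Delta$, so
\begin{equation}\label{eq:laplace}
\E e^{-\lambda T}\ge\E e^{-\lambda T_0}\qquad(\lambda>0).
\end{equation}
Integrating the identity
$\Gamma(2-q)\,z^{q-2}=\int_0^\infty e^{-\lambda z}\lambda^{1-q}\,d\lambda$
twice from $z=1$ gives
\[
\phi(z)-\phi(1)-\phi'(1)(z-1)
=\frac1{\Gamma(2-q)}\int_0^\infty
\big[e^{-\lambda z}-e^{-\lambda}+\lambda e^{-\lambda}(z-1)\big]
\frac{d\lambda}{\lambda^{1+q}}.
\]
The bracket is nonnegative by convexity, so Tonelli's theorem lets us take
expectations at $z=T$ and at $z=T_0$. When we subtract, the affine terms
cancel:
\begin{equation}\label{eq:integral}
\E\phi(T)-\E\phi(T_0)=\frac1{\Gamma(2-q)}\int_0^\infty
\big(\E e^{-\lambda T}-\E e^{-\lambda T_0}\big)
\frac{d\lambda}{\lambda^{1+q}}\ \ge\ 0.
\end{equation}
By independence, the left side equals $\E[M^q]\,\delta$. This also holds for
$q=0$, where the terms $\E\log M$ cancel. Thus \eqref{eq:goal} holds.

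\subsection*{The case $q\ge2$}

Let $F(t)=\E\phi(Z_\beta(X_t))$, so that $\delta=F(1)-F(0)$. It suffices to
show that $F'(0)\ge0$ and $F''\ge0$. Write
\[
r=q-2\ge0,\quad A=C-\Delta,\quad z_i=e^{\beta x_i},\quad
Z=\sum_iz_i,\quad Q=\sum_{i,j}A_{ij}z_iz_j.
\]
Since $A$ has zero diagonal,
\[
\sum_{i,j}A_{ij}\,\partial_{x_i}\partial_{x_j}=\beta^2L,
\qquad\text{where}\quad
L=\sum_{i,j}A_{ij}z_iz_j\,\partial_{z_i}\partial_{z_j}.
\]
We have $L\phi(Z)=Z^rQ$. Applying \eqref{eq:interp} twice gives
\[
F'(t)=\frac{\beta^2}2\,\E[(Z^rQ)(X_t)],\qquad
F''(t)=\frac{\beta^4}4\,\E[L(Z^rQ)(X_t)].
\]
The coordinates of $S$ are exchangeable, so $\E[(Z^rz_iz_j)(S)]$ has the same
value $\kappa>0$ for all $i\ne j$. With $\one=(1,\dots,1)$, we have
$\Delta\one=0$, and hence
\[
F'(0)=\frac{\beta^2\kappa}2\ip{A\one}\one
=\frac{\beta^2\kappa}2\ip{C\one}\one\ge0.
\]
Next, $\partial_{z_i}Z=1$ and $\partial_{z_i}Q=2(Az)_i$, so the product rule
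gives
\begin{equation}\label{eq:second}
L(Z^rQ)=r(r-1)Z^{r-2}Q^2+4rZ^{r-1}\sum_iz_i(Az)_i^2
+2Z^r\sum_{i,j}A_{ij}^2z_iz_j.
\end{equation}
By the Cauchy--Schwarz inequality, $Q^2\le Z\sum_iz_i(Az)_i^2$. The first two
terms therefore add up to at least $r(r+3)Z^{r-2}Q^2\ge0$. So $F''\ge0$.

This proves all the non-strict inequalities in Theorem~\ref{thm:main}, and
hence all of \cite[Theorem~1.1]{FGS}.

\subsection*{Strictness}

Suppose $C\ne\Delta$. For $q\ge2$, the last term in \eqref{eq:second} is
positive, so $\delta>0$. For $q<2$, by \eqref{eq:integral}, it suffices to show
that \eqref{eq:laplace} is strict for each $\lambda>0$.

Relabel the coordinates so that
$\rho=\E[Y_1Y_N]=\ip{\theta_1}{\theta_N}\ne0$. For
$w(x)=\exp(-\lambda e^{bx})$, the function $\log g$ in the proof of
Proposition~\ref{prop:simplex} is strictly concave. Suppose that equality holds
in \eqref{eq:laplace}. Then equality holds in Lemma~\ref{lem:chord} as applied
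to $g$ and the function $f$ of \eqref{eq:marginal} with $n=N$. Thus
\eqref{eq:pointwise} is an equality everywhere. By strict concavity,
$\tilde g=1$ at no more than two points. Hence $\tilde f\equiv1$, and $\log f$
is affine.

On the other hand, bound each $\log g$ in \eqref{eq:marginal} from above by a
tangent line, using a tangent of slope $s$ for $i=1$ and fixed tangents for the
other indices. This gives
\[
f(x)\le K_s\,e^{(\alpha+\rho s)x}\qquad(x\in\R),
\]
where $K_s<\infty$ and $\alpha$ does not depend on $s$. So the slope of
$\log f$ must equal $\alpha+\rho s$ for every tangent slope $s$ of $\log g$.
This is impossible, since $\rho\ne0$ and $\log g$ is not affine. \qed

\section{Two further consequences}

\paragraph{Gaussian maxima.}
Take $w(x)=e^{-k\max(x-c,0)}$ in Proposition~\ref{prop:simplex} and let
$k\to\infty$. We obtain
\[
\mathbb P\big(\max_iY_i\le c\big)\ge\mathbb P(\xi\le c)^N\qquad(c\in\R).
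\]
This is the comparison from which Mulgund \cite{M1} deduces the weak simplex
and simplex mean width inequalities.

\paragraph{Unequal factors.}
Let $w_1,\dots,w_n$ be log-concave and let $y\in\R^d$. Shift $W$ by $y$, and
apply Proposition~\ref{prop:product} to suitable multiples of the functions
$w_i(\,\cdot+\ip{\theta_i}y)$. This gives
\[
\E\prod_iw_i(\ip{\theta_i}W)\ \ge\
e^{-|y|^2/2}\prod_i\inf_{t\in\R}\E\big[w_i(\xi+\ip{\theta_i}y)\,e^{t\xi}\big].
\]
Taking the supremum over $y$ recovers the variational inequality
\cite[Theorem~1.4]{FGS}.

\end{document}
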